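\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Discrete-Time Persistence of a Markov Process to All Orders in the Sampling Interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A particle diffusing in a one-dimensional confining potential is observed at the times $T=n\Delta T$. The probability that the first $n$ observations are all positive decays as $\rho^n$. We find every term of the expansion of $\rho$ in powers of $\sqrt{\Delta T}$, for a general smooth potential, and prove that the expansion is asymptotic. To all orders, sampling amounts to evolving the associated Schr\"odinger potential along the Korteweg--de Vries hierarchy, with $j$-th time $\zeta(\frac12-j)\,\Delta T^{j+1/2}/[2\Gamma(j+\frac32)]$. The classical shift of the barrier is the zeroth flow. For the Gaussian Markov process the result is an explicit condition on the zero of a parabolic cylinder function. The same series gives the probability of escape in an unstable harmonic potential.
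\end{abstract}

\maketitle

The persistence of a fluctuating quantity, that is, the probability that it keeps its sign for a long time, is a standard probe of nonequilibrium dynamics \cite{review}. For a stationary process it typically decays as $e^{-\theta T}$. Experiments and simulations, however, record the process only at intervals $\Delta T$ \cite{wong}. They miss some crossings, and so measure a smaller exponent $\theta_D$. The decay factor per observation is $\rho=e^{-\theta_D\Delta T}$.

Majumdar, Bray and Ehrhardt \cite{MBE} studied this effect for the Ornstein--Uhlenbeck process with relaxation rate $\mu$. They computed $\rho$ as a function of $a=e^{-\mu\Delta T}$ by a matrix method and a variational method. The power series of $\rho$ in $a$ was later carried to high order \cite{EBM} and proved to converge for $|a|<1/3$ \cite{AK}. The matrix and series methods slow down as $a\to1$, which is the regime of an accurate measurement. There it is known that $\theta_D\to\theta$ \cite{FFM,MS}, and an independent interval argument gives a correction of order $\sqrt{\Delta T}$ \cite{EBM}.

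Probabilists have met the same problem in the theory of boundary crossing. To leading order, sampling moves the barrier outwards by $-\zeta(\frac12)/\sqrt{2\pi}\simeq0.5826$ times the standard deviation of one step \cite{shift}. For a Gaussian walk with constant drift, Chang and Peres found the whole series of corrections, whose coefficients are values of the Riemann zeta function \cite{CP}. When the drift depends on position, the Wiener--Hopf equation near the barrier is no longer translation invariant. Low orders have then been obtained by matched asymptotics \cite{HS}, most recently through order $\Delta T$ for mean exit times \cite{Mannella}. We know of no formula for the general term.

In this Letter we give that formula for the persistence exponent, and prove it. The main step is a Wiener--Hopf factorization of the variable-coefficient problem, in which the Korteweg--de Vries (KdV) hierarchy appears. The dressing and Lax methods that we use are classical \cite{GD,SW}. Our approach was suggested by the known role of KdV in heat kernel expansions \cite{Iliev} and in Fredholm determinants of Airy type \cite{Airy}.

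Consider the Langevin equation
\begin{equation}
\frac{dX}{dT}=-V'(X)+\eta(T),\qquad \langle\eta(T)\eta(T')\rangle=2\delta(T-T'),
\end{equation}
where the diffusion constant has been absorbed into $X$. The backward Fokker--Planck operator is $-e^{V/2}He^{-V/2}$, with
\begin{equation}
H=-\partial_x^2+U(x),\qquad U=\tfrac14V'^2-\tfrac12V''.
\end{equation}
We assume that $V$ is smooth, that $e^{-V}$ is integrable, and that $U\to+\infty$, no faster than a power, as $|x|\to\infty$. Every confining polynomial qualifies. Then $H\ge0$ has discrete spectrum.

Write $h=\Delta T$, and let $\Pi$ denote multiplication by the indicator of the positive half line. In the stationary state the discrete persistence $P_n$ is proportional to $\langle\Pi e^{-V/2},K^{n-1}\Pi e^{-V/2}\rangle$, where
\begin{equation}
K=\Pi e^{-hH}\Pi .
\end{equation}
On $L^2(0,\infty)$ this operator is compact and positive, with a positive kernel. We write its eigenvalues as $e^{-h\theta_m}$, with $\theta_0<\theta_1\le\cdots$. Thus $P_n\sim{\rm const}\,\rho^n$ and $\theta_D=\theta_0$.

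Let $\lambda_m(b)$ be the $m$-th eigenvalue of $H$ on $(b,\infty)$ with a Dirichlet condition at $b$. These eigenvalues are simple and smooth in $b$. In particular, $\lambda_0(b)$ is the continuous-time exponent for a barrier at $b$, and $\theta=\lambda_0(0)$.

To state the result we need the Gelfand--Dickey polynomials $r_j$ in a function $u$ and its derivatives \cite{GD}. They are defined by
\begin{equation}
r_0=1,\qquad r_{j+1}'=\tfrac14r_j'''-ur_j'-\tfrac12u'r_j ,
\end{equation}
with no constant term for $j\ge1$. The first few are
\[
r_1=-\tfrac12u,\qquad r_2=\tfrac18(3u^2-u''),\qquad r_3=\tfrac1{32}(-10u^3+10uu''+5u'^2-u'''').
\]
The $j$-th KdV flow is $\partial u/\partial t_j=-2r_{j+1}'$. We choose the times
\begin{equation}
t_j=\tau_j\,h^{j+1/2},\qquad \tau_j=\frac{\zeta(\frac12-j)}{2\,\Gamma(j+\frac32)} .
\label{times}
\end{equation}
Let ${\cal T}$ be the derivation on polynomials in $u,u',u'',\dots$ given by
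\begin{equation}
{\cal T}u^{(k)}=-\sum_{j\ge0}t_j\left[2r_{j+1}^{(k+1)}+r_j\,u^{(k+1)}\right],
\label{T}
\end{equation}
in which the term $j=0$ vanishes. Finally, put
\begin{equation}
R=\sum_{j\ge0}t_jr_j,\qquad \Omega=\sum_{k\ge0}\frac{{\cal T}^kR}{(k+1)!}.
\label{Omega}
\end{equation}
Each power of $\sqrt h$ in $\Omega$ receives finitely many contributions.

Now take $u=U-E$, where $E$ is a parameter, and define the effective barrier $b$ by
\begin{equation}
b=\Omega\big|_{x=b}.
\label{b}
\end{equation}
Iteration solves this equation uniquely as a formal series in $\sqrt h$. The coefficients are polynomials in $E$ and in the derivatives of $U$ at the origin. Let $b_N(E,h)$ be the series truncated after $h^{N/2}$. Our main result is that, {\it for every fixed $m\ge0$ and $N\ge1$,}
\begin{equation}
\theta_m=\lambda_m\big(b_N(\theta_m,h)\big)+O\big(h^{(N+1)/2}\big),\qquad h\to0 .
\label{main}
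\end{equation}
This determines the complete asymptotic expansion of $\theta_D$, and hence of $\rho$, by differentiation and substitution alone.

The first terms of Eq.~(\ref{Omega}) are
\begin{equation}
\Omega=t_0-\tfrac12t_1u+t_2r_2+\tfrac1{16}t_1^2(4uu'-u''')+t_3r_3+O(h^4).
\label{first}
\end{equation}
Here $t_0=\zeta(\frac12)\sqrt{h/\pi}$ is the classical shift. It therefore accounts for the exponent through order $h$, and the next correction is
\begin{equation}
\theta_D=\lambda_0(t_0)+\frac{\zeta(-\frac12)}{3\sqrt\pi}\,\lambda_0'(0)\,[\theta-U(0)]\,h^{3/2}+O(h^2).
\end{equation}
For constant $u$ one has $r_j=\binom{-1/2}{j}u^j$ and ${\cal T}R=0$. Equation~(\ref{b}) then becomes
\[
b=\sqrt{\frac h\pi}\,\sum_{j\ge0}\frac{\zeta(\frac12-j)\,(-hu)^j}{j!\,(2j+1)},
\]
which is the series of Ref.~\cite{CP}. We now prove Eq.~(\ref{main}) in four steps.

{\it Scalar factorization}: This step is classical (compare Ref.~\cite{CP}), but we need its bounds. Let $F(p)=(e^{p^2}-1)/p^2$ and $\ell(p)=\ln F(p)$. The zeros of $F$ have $|{\rm Re}\,p|\ge\sqrt\pi>3/2$. Hence $\gamma(z)=\ln[(4-z^2)F(z)]$ is analytic, even and $O(z^{-2})$ in the strip $|{\rm Re}\,z|\le3/2$. Define
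\begin{equation}
\Phi(p)=-\ln(2+p)+\frac1{2\pi i}\int_{-3/2-i\infty}^{-3/2+i\infty}\frac{\gamma(z)}{p-z}\,dz .
\end{equation}
The functions $\Phi(p)+\ln(2+p)$ and $\Phi'(p)$ are analytic and bounded for ${\rm Re}\,p\ge-1$. Cauchy's formula gives $\Phi(p)+\Phi(-p)=\ell(p)$.

For $p>0$, Poisson's formula reads
\[
\Phi(p)=\frac p{2\pi}\int_0^\infty\ln\Big(\frac{1-e^{-v}}{v}\Big)\frac{dv}{\sqrt v\,(p^2+v)} .
\]
The Mellin transform of the logarithm is $-\Gamma(z)\zeta(z+1)$ for $-1<{\rm Re}\,z<0$. Therefore
\[
\Phi(p)=-\frac1{2\pi i}\int_{1/4-i\infty}^{1/4+i\infty}\frac{\Gamma(z-\frac12)\,\zeta(z+\frac12)}{2\sin\pi z}\,p^{1-2z}\,dz .
\]
When the contour is moved to the left, the odd powers of $p$ come from the poles at $z=-j$. By the reflection formula for $\Gamma$, the residues are $\tau_jp^{2j+1}$. Thus, near $p=0$,
\begin{equation}
\Phi(p)=\tfrac12\ell(p)+\sum_{j\ge0}\tau_jp^{2j+1},
\label{Phi}
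\end{equation}
where $\ell$ is even and $\ell(0)=0$.

{\it Operator factorization}: Put $\epsilon=\sqrt h$, $y=x/\epsilon$ and $p=\partial_y$. In this step and the next, $u$ denotes the Taylor series in $\epsilon$ of $\epsilon^2[U(\epsilon y)-E]$, and primes denote $y$-derivatives. Then
\[
L=p^2-u
\]
represents $-h(H-E)$. If $u^{(k)}$ is given weight $k+2$, the polynomial $r_j$ has weight $2j$. The rescaling therefore replaces $t_j$ by $\tau_j$ in Eqs.~(\ref{T})--(\ref{b}), and $b$ by $y_0=b/\epsilon$. A polynomial of weight $k$ is now $O(\epsilon^k)$. Everything constructed below is polynomial in $E$ at each order in $\epsilon$.

By a {\it symbol} we mean a formal series in $\epsilon$ whose coefficients are finite sums of terms $y^kc(p)$. Each $c$ is analytic for $|{\rm Re}\,p|<1$, apart from a possible pole at $p=0$. Products are defined by $c(p)y=yc(p)+c'(p)$, and adjoints by $y^*=y$ and $c(p)^*=c(-p)$. We write $A_+$ for the symbol $A$ with all polar parts removed. This operation commutes with taking adjoints.

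If each $c$ has no pole and is polynomially bounded on closed substrips, the symbol acts on tempered distributions, order by order, with $c(p)$ as a Fourier multiplier. On polynomials, $c(p)$ acts through its Taylor series. We call a symbol {\it causal} if each $c$ extends analytically to ${\rm Re}\,p>-1$ and is polynomially bounded on every half plane ${\rm Re}\,p\ge-\alpha$, $\alpha<1$. It is {\it bounded causal} if each $c$ is bounded on these half planes. Both classes are closed under products, by Cauchy's estimates. By the Paley--Wiener theorem, a causal symbol preserves support in $y\ge0$, and its adjoint preserves support in $y\le0$.

We first define functions of $L$. The identity
\[
[p^2,A]=2(\partial_yA)\,p+\partial_y^2A
\]
has two consequences. First, a symbol that commutes with $p^2$ is independent of $y$, as one sees from its highest power of $y$. Second, $LW=Wp^2$ can be solved order by order, with $W=1+O(\epsilon^2)$ having coefficients polynomial in $y$ and $1/p$. Set
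\[
Q=WpW^{-1},\qquad c(Q)=Wc(p)W^{-1}.
\]
Then $Q$ is the usual pseudodifferential square root of $L$. We shall use three properties.

(i) If $\tilde LY=YL$, where $\tilde L$ has the same form as $L$, then $c(\tilde Q)Y=Yc(Q)$. Indeed, $\tilde W^{-1}YW$ commutes with $p^2$, and hence with $c(p)$.

(ii) $c(Q)^*=c(-Q)$, because $L^*=L$ implies that $W^*W$ commutes with $p^2$.

(iii) At each order, $c(Q)-c(p)=[W,c(p)]W^{-1}$ is a finite sum of terms $y^kp^{-l}c^{(i)}(p)$ with $i\ge1$, $l\ge0$. In particular, the Laurent series of $c(Q)$ at $p=0$ is obtained by substituting $Q$ into the Taylor series of $c$.

The symbol $e^{tL}=We^{tp^2}W^{-1}$ solves $\partial_te^{tL}=Le^{tL}$ and equals $1$ at $t=0$. It thus coincides with the Dyson expansion about the free heat semigroup. We also need the standard Lax identities \cite{GD},
\begin{equation}
B_j\equiv(Q^{2j+1})_+=\sum_{i=0}^j\big(r_ip-\tfrac12r_i'\big)L^{j-i},\qquad [B_j,L]=2r_{j+1}' .
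\label{Lax}
\end{equation}

Consider now $B=[\Phi(Q)]_+$. By (iii) and the bound on $\Phi'$, the difference $B-\Phi(p)$ is bounded causal and $O(\epsilon)$. By (iii) and Eq.~(\ref{Phi}), $\ell(Q)$ is a power series in $L$ without constant term, so it has no poles. The Taylor series of $B$ at $p=0$ is therefore
\begin{equation}
B=\tfrac12\ell(Q)+\sum_j\tau_jB_j .
\label{B}
\end{equation}
From Eqs.~(\ref{Lax}) and (\ref{B}), and from (ii), we obtain
\begin{equation}
[B,L]=2\sum_j\tau_jr_{j+1}',\qquad B+B^*=\ell(Q).
\label{two}
\end{equation}

Let $u_s$ solve the KdV flow $\partial_su_s=-2\sum_j\tau_jr_{j+1}'[u_s]$, with $u_0=u$. Each $s$-derivative raises the weight, so the Taylor series in $s$ defines $u_s$ as a polynomial in $y$ and $s$ at each order in $\epsilon$. Let $L_s$, $Q_s$ and $B(s)$ be built from $u_s$, and define $Y_s$ by
\[
\partial_sY_s=B(s)Y_s,\qquad Y_0=1 .
\]
To solve this equation, put $Y_s=e^{s\Phi(p)}Z_s$. Then
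\[
\partial_sZ_s=e^{-s\Phi}\,[B(s)-\Phi]\,e^{s\Phi}Z_s .
\]
The conjugation only replaces $y$ by $y-s\Phi'(p)$. Hence $Z_s=1+O(\epsilon)$ is found by integrating polynomials in $s$, and both $Z_s$ and its inverse are bounded causal. It follows that $Y_s$ and $Y_s^{-1}$ are causal, and that every function $c$ in $Y_1^{-1}$ is $O(1+|p|)$.

The first relation in Eq.~(\ref{two}) says that $\partial_sL_s=[B(s),L_s]$. Thus $Y_s^{-1}L_sY_s$ is constant, and $L_sY_s=Y_sL$. The second relation and (i) then give
\[
\partial_s(Y_s^*Y_s)=Y_s^*\,\ell(Q_s)\,Y_s=Y_s^*Y_s\,\ell(Q).
\]
Writing $Y=Y_1$, we conclude that $Y^*Y=F(Q)$. Multiplication by $L$ yields the factorization
\begin{equation}
e^{L}-1=Y^*L_1Y .
\label{WH}
\end{equation}
The sampled problem on the left has been reduced to the differential operator $L_1$, up to factors that respect the two half lines.

{\it Boundary layer}: Let $\chi=\sum_n\epsilon^n\chi_n(y)$ be the formal solution of $L\chi=0$ with $\chi(y_0)=0$ and $\chi'(y_0)=1$. Each $\chi_n$ is a polynomial. The function $g_s=Y_s\chi$ satisfies $L_sg_s=0$. Equations~(\ref{Lax}) and (\ref{B}) therefore reduce its evolution to
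\[
\partial_sg_s=B(s)g_s=Rg_s'-\tfrac12R'g_s ,
\]
where $R$ is evaluated on $u_s$.

Let $y(s)$ solve $dy/ds=-R$, with $y(0)=y_0$. Along this curve $dg_s/ds=-\frac12R'g_s$, so $g_s(y(s))=0$ for all $s$. Moreover, the derivative along the curve of any polynomial in $u_s,u_s',\dots$ is given by ${\cal T}$. Expanding $R$ in powers of $s$ and integrating, we find
\[
y(1)=y_0-\Omega\big|_{y=y_0}=0 .
\]
This is the meaning of Eq.~(\ref{b}): the flow carries the effective barrier to the true one. Thus $g=Y\chi$ obeys $L_1g=0$ and $g(0)=0$.

Now define $f=Y^{-1}\Pi g$, which is supported in $y\ge0$. Since $L_1\Pi g=g'(0)\delta(y)$, Eq.~(\ref{WH}) gives
\[
(e^L-1)f=g'(0)\,Y^*\delta ,
\]
and this vanishes for $y>0$. So $f$ solves the half-line equation to all orders.

To find its behavior, note that the Laplace transform of each coefficient of $\Pi g$ is a polynomial in $1/p$. It is $O(p^{-2})$, because $g(0)=0$. Multiply it by a function $c(p)$ from $Y^{-1}$. The polar part of the product is the transform of the corresponding coefficient of $\Pi\,c(p)g$. The remainder is analytic for ${\rm Re}\,p>-1$ and $O(1/p)$. Since $Y^{-1}g=\chi$, Plancherel's theorem gives
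\[
f=\Pi\chi+\sum_n\epsilon^nw_n ,
\]
where $w_n$ vanishes for $y<0$ and $e^{\alpha y}w_n\in L^2$ for every $\alpha<1$.

Finally, Eq.~(\ref{WH}) shows that $(e^L-1)\chi=0$. The difference $v=f-\chi$ therefore satisfies
\begin{equation}
\Pi(e^L-1)v=0,\qquad v_n=w_n-(1-\Pi)\chi_n .
\label{v}
\end{equation}

{\it Error estimate}: We first show that $\theta_k\to\lambda_k(0)$ for each $k$. The operators $A_h=(1-e^{-hH})/h$ increase to $H$ as $h\downarrow0$. Their min-max values on $L^2(0,\infty)$ are $(1-e^{-h\theta_k})/h$, and these are at most $\lambda_k(0)$. This gives $\limsup\theta_k\le\lambda_k(0)$.

For the converse, a normalized eigenfunction $\varphi_k$ of $K$ satisfies $\langle\varphi_k,A_{h_0}\varphi_k\rangle\le\lambda_k(0)$ whenever $h\le h_0$. Its spectral weight in the region $H>1/h_0$ is thus at most $2h_0\lambda_k(0)$. Since $H$ has discrete spectrum, $\varphi_0,\dots,\varphi_k$ converge in $L^2$ along a subsequence on which $\theta_k$ tends to its lower limit. The limits are orthonormal and vanish for $x<0$. Letting $h_0\to0$, we see that the quadratic form of $H$ on their span is bounded by $\liminf\theta_k$. They are therefore continuous and vanish at the origin. The min-max principle gives $\lambda_k(0)\le\liminf\theta_k$.

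Now fix $m$ and $N\ge3$. By the implicit function theorem, the equation $E=\lambda_m(b_N(E,h))$ has a solution $E=E_N$ that is smooth in $\epsilon$ and tends to $\lambda_m(0)$. Let $\psi(x)$ solve $H\psi=E_N\psi$, with $\psi(b_N)=0$ and $\psi'(b_N)=1$. It is square integrable at $+\infty$. Cut it off smoothly between $x=-1$ and $x=-2$, and let $\tilde\psi(y)$ be $\epsilon^{-1}$ times the result at $x=\epsilon y$. Our trial function is
\[
\Psi=\Pi\tilde\psi+\sum_{n<N}\epsilon^nw_n ,
\]
with all coefficients evaluated at $E=E_N$.

We use the norm $\|z\|_*=\|e^{y/2}z\|_2$, which dominates $\|\Pi z\|_2$. Let $S_t=e^{-th(H-E_N)}$, written in the variable $y$. Since $U$ is bounded below, the Feynman--Kac formula bounds the kernel of $S_t$ by a constant times the free heat kernel. So $S_t$ is bounded in $\|\cdot\|_*$, uniformly for $0\le t\le1$ and small $\epsilon$.

For $y\le0$, Taylor's theorem gives $|\tilde\psi-\sum_{n<N}\epsilon^n\chi_n|\le C\epsilon^N(1+|y|)^C$. Consequently
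\[
\Psi=\tilde\psi+v^N+O(\epsilon^N),\qquad v^N=\sum_{n<N}\epsilon^nv_n ,
\]
in the norm $\|\cdot\|_*$. For the first term we have
\begin{equation}
(S_1-1)\tilde\psi=-\int_0^1S_t\,h(H-E_N)\tilde\psi\,dt .
\label{outer}
\end{equation}
The function $h(H-E_N)\tilde\psi$ is bounded and supported in $y\le-1/\epsilon$. Hence Eq.~(\ref{outer}) is exponentially small in $\|\cdot\|_*$.

For the second term, let $v^N(t)$ be the series $e^{tL}v$ truncated before order $\epsilon^N$. Each $v_n$, multiplied by any polynomial, has finite norm $\|\cdot\|_*$. The free heat semigroup preserves this property, and hence so does each term of the Dyson series, uniformly for $t\le1$. Because $U$ grows at most like a power, its Taylor remainder is bounded by $C\epsilon^N(1+|y|)^C$ for all $y$. Thus $v^N(t)$ solves $\partial_tz=-h(H-E_N)z$ up to a source of norm $O(\epsilon^N)$. Duhamel's formula gives $S_1v^N=v^N(1)+O(\epsilon^N)$, and $\Pi[v^N(1)-v^N]=0$ by Eq.~(\ref{v}).

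Collecting the terms, we obtain
\begin{equation}
\big\|(e^{hE_N}K-1)\Psi\big\|_2=O(\epsilon^N).
\label{quasi}
\end{equation}
The norm $\|\Psi\|_2$ is bounded away from zero, since $\tilde\psi$ is of size $1/\epsilon$ for $x$ of order one while the $w_n$ are bounded in $L^2$. As $K$ is self-adjoint, some $\theta_k$ lies within $O(\epsilon^{N-2})$ of $E_N$. The limits $\lambda_k(0)$ are distinct, so $k=m$ for small $h$. Finally, $N$ is arbitrary, and $E_{N'}-E_N=O(\epsilon^{N+1})$ for $N'>N$. Therefore $\theta_m=E_N+O(\epsilon^{N+1})$ for every $N\ge1$, which proves Eq.~(\ref{main}).

{\it Ornstein--Uhlenbeck process}: We return to the model of Ref.~\cite{MBE}. Measure time in units of $1/\mu$ and length in units of $\sqrt{D/\mu}$, where $D$ is the diffusion constant. Then $h=-\ln a$ and $\rho=a^\nu$, with $\nu=\theta_D/\mu$. Here
\[
u=\tfrac14x^2-\sigma,\qquad \sigma=\nu+\tfrac12 ,
\]
and the decaying solution is the parabolic cylinder function $D_\nu(x)$. To all orders, Eq.~(\ref{main}) becomes
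\begin{equation}
D_\nu(b)=0 .
\label{D}
\end{equation}
Because $u$ is even, $b$ contains only odd powers of $\sqrt h$. Equations~(\ref{b}) and (\ref{first}) give
\begin{equation}
b=t_0+\frac\sigma2\,t_1+\Big[\frac{6\sigma^2-1}{16}\,t_2-\frac{t_0^2t_1}{8}\Big]
+\sigma\Big[\frac{5(2\sigma^2-1)}{32}\,t_3-\frac{3t_0^2t_2}{16}-\frac{t_0t_1^2}{4}\Big]+O(h^{9/2}).
\label{bOU}
\end{equation}

For small $b$, Eq.~(\ref{D}) reads
\[
\frac{\Gamma(-\frac\nu2)}{\Gamma(\frac{1-\nu}2)}=\sqrt2\,b\,\Big[1+\frac{\sigma b^2}3+O(b^4)\Big].
\]
Expanding about $\nu=1$, and writing $z=\zeta(\frac12)\sqrt{2h}/\pi$ and $\kappa=1-\ln2$, we find
\begin{align}
\frac{\theta_D}{\mu}&=1+z+\kappa z^2+\Big(\frac{3\kappa^2-1}{2}+\frac\pi4-\frac{\pi^2}{24}\Big)z^3+\frac{\zeta(-\frac12)}{\sqrt2\,\pi}\,h^{3/2}+O(h^2)\nonumber\\
&\simeq1-0.65739\,h^{1/2}+0.13261\,h-0.05117\,h^{3/2}.
\end{align}

Table 1 compares Eqs.~(\ref{D}) and (\ref{bOU}) with the values $\rho(0.8)=0.852454696506$ and $\rho(0.6)=0.740595939159$ published in Ref.~\cite{MBE}. The entries are hand evaluations of the formulas and play no part in the proof. Four terms locate the zero to about $10^{-5}$, even when the sampling interval is half a relaxation time.

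\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}\hline
$a$ & 1 term & 2 terms & 3 terms & 4 terms & zero of $D_\nu$\\ \hline
0.8 & $-0.38920$ & $-0.39421$ & $-0.39410$ & $-0.39409$ & $-0.39409$\\
0.6 & $-0.58887$ & $-0.60440$ & $-0.60343$ & $-0.60324$ & $-0.60325$\\ \hline
\end{tabular}
\end{center}

\noindent Table 1. Partial sums of Eq.~(\ref{bOU}), and the zero of $D_\nu$, for $\nu=\ln\rho/\ln a$ with $\rho$ taken from Ref.~\cite{MBE}. The first partial sum is the classical shift.
\medskip

{\it Unstable potential}: For $\mu<0$, that is $a>1$, a particle starting at $x>0$ has a nonzero probability $q(x)$ of being positive at every observation \cite{MBE}. In units based on $|\mu|$ we have $h=\ln a$, $V=-x^2/2$ and $U=x^2/4+1/2$. Take $E=0$, so that $b$ is the series (\ref{bOU}) with $\sigma=-\frac12$. Then, for fixed $x>0$ and every $N$,
\begin{equation}
q(x)=q_N(x)+O\big(h^{(N+1)/2}\big),\qquad q_N(x)=1-\frac{{\rm Erfc}(x/\sqrt2)}{{\rm Erfc}(b_N/\sqrt2)} .
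\label{escape}
\end{equation}

To prove this, let $\phi=e^{x^2/4}$. The Markov property gives $K\phi q=\Pi\phi q$. The function $\psi=C_N\phi q_N$ solves $H\psi=0$ and vanishes at $b_N$, and we fix $C_N$ by $\psi'(b_N)=1$. Construct $\Psi$ from it as before. Equation~(\ref{outer}) now follows from Dynkin's formula, since $\tilde\psi/\phi$ is smooth and bounded. The remaining estimates are unchanged, so Eq.~(\ref{quasi}) holds with $E_N=0$.

Sampling can only increase the escape probability, so $0\le1-q\le{\rm Erfc}(x/\sqrt2)$. Hence the difference $\Psi-C_N\epsilon^{-1}\Pi\phi q$ is square integrable. Here $H\ge1$, so $\|K\|\le e^{-h}$, and the difference has norm $O(\epsilon^{N-2})$. The $w_n$ are exponentially small in $L^2$ away from $x=0$. Thus $q-q_N=O(\epsilon^{N-2})$ in $L^2$ on compact subsets of $x>0$. Since $q$ is increasing and $q_N$ is uniformly Lipschitz there, the pointwise error is $O(\epsilon^{2(N-2)/3})$. Applying this with a larger $N$ gives Eq.~(\ref{escape}).

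To conclude, we have determined the effect of discrete sampling on the persistence exponent of a one-dimensional diffusion to all orders in $\sqrt{\Delta T}$. The potential enters through the KdV polynomials, and the sampling enters only through the universal times (\ref{times}). The series is proved to be asymptotic, and we make no claim about its convergence. Whether a similar structure exists for non-Markov processes, such as the diffusing field of Ref.~\cite{wong}, remains open.

\end{document}
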